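\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Comp}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\sd}{\mathrm{d}}
\newcommand{\tg}{\widetilde g}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scalp}[2]{\langle#1|#2\rangle}

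\begin{document}

\title[Sharp Poisson approximation]{Sharp Poisson approximation of eigenvalue counts in the hierarchical Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the eigenvalue counts of the hierarchical Anderson model are from the Poisson distribution. Let the spectral dimension $\sd$ and the bounded single-site density be arbitrary. Where the density of states is positive, the number of eigenvalues in an interval $I$ is at total variation distance of exact order $\abs{I}^{2/(\sd+2)}$ from the Poisson laws, on all scales from the mean level spacing up to a small constant. In particular, the optimal rate in the local Poisson limit theorem for a volume of $N$ sites is $N^{-2/(\sd+2)}$. No regularity of the density of states is assumed: we show that it exists at every energy and is continuous wherever it is positive. The proof combines Stein's method with spectral averaging.
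\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb X$ be a countable set and $H_0$ a bounded self-adjoint operator on $l^2(\mathbb X)$. Adding the operator $V_\omega$ of multiplication by i.i.d.\ random variables $(\omega(x))_{x\in\mathbb X}$ gives a random discrete Schr\"odinger operator
$$H_\omega=H_0+V_\omega.$$
Our only assumption on the $\omega(x)$ is that they have a bounded density $\gamma$. Given finite sets $B_k\uparrow\mathbb X$ and approximations $H_k^\omega$ of $H_\omega$ acting on $l^2(B_k)$, let $e_i^{\omega,k}$ be the eigenvalues of $H_k^\omega$ and put
$$W_k(I)=\#\set{i:e_i^{\omega,k}\in I}.$$
To leading order $W_k(I)$ equals $\abs{B_k}\mu^{av}(I)$, where $\mu^{av}$ is the density of states measure. In a localized regime, the fluctuations of $W_k(I)$ for short intervals $I$ should be Poissonian. The classical form of this statement is that the rescaled measure
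$$\xi_k^{\omega,e}=\sum_i\delta\bigl(\abs{B_k}(e_i^{\omega,k}-e)\bigr)$$
converges to a Poisson point process. It leaves open how fast the convergence is, and for which longer intervals the Poisson law remains accurate. We answer both questions for the hierarchical Anderson model.

Poisson limits go back to Molchanov \cite{M1} in one dimension and to Minami \cite{Mi} on the lattice. For the hierarchical model \cite{Bo,M2,K1,K2}, Kritchevski \cite{K3} proved convergence of $\xi_k^{\omega,e}$ when the spectral dimension $\sd$ is less than $1$ and the density of states is positive and suitably regular at $e$. Littin \cite{Li} extended this to potentials that are not identically distributed. Von Soosten and Warzel \cite{SW} proved convergence at Lebesgue points of the density of states under a hypothesis on a renormalization flow, for densities with at least Cauchy decay. They verified the hypothesis for $\sd<2$, for Gaussian potentials with $\sd<4$, and for potentials with a Cauchy component. These theorems concern intervals of length of order $\abs{B_k}^{-1}$ and state no rate. On the lattice, longer intervals were studied by Germinet and Klopp \cite{GK} and by Grinshpon \cite{Gr}. The Chen--Stein method was applied to eigenvalues by Geisinger \cite{Ge} on regular graphs. Bendikov, Braverman and Pike \cite{BBP} used it to get total variation upper bounds for random hierarchical Laplacians, a different model whose eigenvalues are explicit linear functions of the disorder.

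Our main result, Theorem \ref{main} in section 3, holds for every $\sd$ and every bounded $\gamma$. Where the density of states is positive, and for $\abs{B_k}^{-1}\le\abs I\le\ell_0$, it gives
$$\dtv\bigl(W_k(I),\mathrm{Poisson}\bigr)\asymp\abs I^{2/(\sd+2)},\qquad 1-\frac{\Var W_k(I)}{\Exp W_k(I)}\asymp\abs I^{2/(\sd+2)},$$
where $\asymp$ means that the ratio is bounded above and below. The regularity condition of \cite{K3} is not needed, since we prove it at every energy. The exponent comes from level repulsion. An eigenvalue in $I$ repels the levels localized at sites to which its hopping amplitude exceeds $\abs I$, and these sites carry on average about $\abs I^{2/(\sd+2)}$ eigenvalues in $I$. Counting of this kind is familiar in the physics of power-law hopping, see e.g.\ \cite{TQS}.

The proof does not decouple $H_k^\omega$ into independent pieces. We use spectral averaging to describe the size-biased law of $W_k(I)$, and insert it into Stein's identity. Several ingredients have earlier origins. Spectral averaging was combined with interlacing by Combes, Germinet and Klein \cite{CGK}, and Stein's identity was used for lower bounds by Barbour and Hall \cite{BH}. The renormalization formulas are those behind \cite{Bo,SW}, and fractional moments come from \cite{AM}. Replacing Cauchy variables by complex constants is due to Lloyd \cite{L} and was applied to this model in \cite{M2,K2}. We show that the renormalization itself creates enough Cauchy variables, and we then count bad blocks as in multiscale analysis \cite{FS}.

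Section 2 collects the probabilistic tools. Section 3 defines the model, studies the density of states and proves the main theorem. A fractional moment bound used there is proved in the appendix.

\section{Probabilistic Preliminaries}

\subsection{Stein's identity}
We write $\Prob_\la$ for the Poisson law with mean $\la$ on $\Nat=\set{0,1,\dots}$, $\Leb$ for Lebesgue measure, and $\dtv(W,\nu)=\sup_A\abs{\Prob\set{W\in A}-\nu(A)}$. For every $F:\Nat\to[0,1]$ there is a function $f$ such that
\begin{equation}\label{stein}
\begin{gathered}
\la f(j+1)-jf(j)=F(j)-\int F\,d\Prob_\la,\\
\abs{f}\le1,\qquad\abs{f(j+1)-f(j)}\le\min(1,\la^{-1}),
\end{gathered}
\end{equation}
see \cite[Lemma 1.1.1]{BHJ}. Upper bounds on $\dtv$ therefore follow from upper bounds on $\Exp[Wf(W)-\la f(W+1)]$. The same expression also gives lower bounds.

\begin{lem}\label{steinlower}
Let $W$ be $\Nat$-valued with mean $\la$, let $0<\Gamma\le\la$ and $0<t_0\le\frac1{10}(1+\la)^{-1/2}$. Suppose that for $0\le t\le t_0$ the function $f(j)=\exp(it(j-\la))$ satisfies
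$$\bigl|\Exp[Wf(W)-\la f(W+1)]+it\Gamma\bigr|\le t\Gamma/10.$$
Then $\dtv(W,\Prob_{\la'})\ge t_0^2\Gamma/50$ for every $\la'\geq 0$.
\end{lem}
\begin{proof}
Put $\phi(t)=\Exp\exp(it(W-\la))$, $\phi_0(t)=\exp(\la(\exp(it)-1-it))$ and $G=t_0^2\Gamma\le1/100$. The hypothesis says that $\phi'-i\la(\exp(it)-1)\phi$ is within $t\Gamma/10$ of $t\Gamma$. Since $\abs{\log\phi_0}\le1/200$ on $[0,t_0]$, we get $\abs{(\phi/\phi_0)'-t\Gamma}\le t\Gamma/9$, and so $\abs{\phi/\phi_0-1-t^2\Gamma/2}\le G/18$.

Suppose that $\dtv(W,\Prob_{\la'})<G/50$ and let $z(t)=(\la'-\la)(\exp(it)-1)$. Then $\abs{\phi-\phi_0\exp z}\le G/25$, hence $\abs{\exp z(t)-1-t^2\Gamma/2}\le G/10$ on $[0,t_0]$. As $z$ is continuous and $z(0)=0$, we may take the principal logarithm, and we obtain $\abs{z(t_0)-G/2}\le G/9$. But $z(t_0)$ lies on the line $i\exp(it_0/2)\Real$, whose distance from $G/2$ is $(G/2)\cos(t_0/2)>G/9$.
\end{proof}

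\subsection{Cauchy distributions}
For $\zeta\in\Comp\setminus\Real$ let $\cC(\zeta)$ be the law with density $\abs{\im\zeta}/(\pi\abs{t-\zeta}^2)$. For real $\zeta$ let it be the point mass at $\zeta$. Integrating a bounded function against $\cC(\zeta)$ gives its harmonic extension. A real M\"obius map $T$ sends $\cC(\zeta)$ to $\cC(T\zeta)$. When independent Cauchy variables are added, their parameters add, provided these are taken in the closed upper half-plane. If $Z$ has law $\cC(\zeta)$, $\al\in\Real$ and $0<\sigma<1$, then
\begin{equation}\label{cauchytail}
\Prob\set{\abs{Z-\al}>t}\le C\abs{\zeta-\al}/t,\qquad\Exp\abs Z^\sigma\le C_\sigma\abs\zeta^\sigma.
\end{equation}

On the closed upper half-plane we put
$$[\zeta]=\frac{1+\abs\zeta^2}{\im\zeta}\in[2,\infty].$$
This function is convex and invariant under $\zeta\mapsto-1/\zeta$. We have $\abs\zeta\le[\zeta]$ and $\im\zeta\ge1/[\zeta]$, and the density of $\cC(\zeta)$ is at most $[\zeta]/(1+t^2)$. For $0<p\le1$ and an integer $n\ge2$ define $T_p$ by
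$$\frac1{T_p(\zeta_1,\dots,\zeta_n)}=p+\frac n{\zeta_1+\dots+\zeta_n}.$$
Since $[\zeta/(1+p\zeta)]=(\abs{1+p\zeta}^2+\abs\zeta^2)/\im\zeta\le(1+p)^2[\zeta]$, convexity gives
\begin{equation}\label{convex}
[T_p(\zeta_1,\dots,\zeta_n)]\le(1+p)^2\max_i[\zeta_i].
\end{equation}
After two such steps, one of the arguments may be arbitrary.

\begin{lem}\label{cure}
Let $\zeta_{il}$, $1\le i,l\le n$, lie in the closed upper half-plane, and let all but one of them satisfy $[\zeta_{il}]\le L$. Put $\zeta_i=T_p(\zeta_{i1},\dots,\zeta_{in})$. Then $[T_{p'}(\zeta_1,\dots,\zeta_n)]\le Cp^{-2}L$ for $0<p'\le1$, with $C$ depending only on $n$.
\end{lem}
\begin{proof}
Let the exception be in the first row, and let $\zeta$ be the average of that row. Then $\im\zeta\ge1/(2L)$. The number $z=\zeta_1-1/p=-p^{-2}(\zeta+1/p)^{-1}$ satisfies $\abs z^2/\im z=1/(p^2\im\zeta)\le2L/p^2$. By \eqref{convex}, $\zeta'=\zeta_2+\dots+\zeta_n$ satisfies $[\zeta']\le CL$. Therefore
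$$[\zeta_1+\zeta']\le\frac{2\abs z^2}{\im z}+\frac{1+2\abs{\zeta'+1/p}^2}{\im\zeta'}\le Cp^{-2}L.$$
Dividing by $n$ and applying $w\mapsto w/(1+p'w)$ costs at most a factor $4n$.
\end{proof}

\subsection{Spectral averaging}\label{secavg}
Let $M=M_0+V_\omega$, where $M_0$ is a real symmetric matrix indexed by a finite set $\Lambda$, and let $W(I)$ count the eigenvalues of $M$ in $I$. We use the estimates of Wegner \cite{W} and Minami \cite{Mi,CGK},
\begin{equation}\label{wegner}
\Exp W(I)\le C\abs\Lambda\Leb(I),\qquad\Exp[W(I)(W(I)-1)]\le C(\abs\Lambda\Leb(I))^2,
\end{equation}
the latter for intervals $I$. We also use the a priori bound \cite{AM,AW}
\begin{equation}\label{apriori}
\Exp\abs{\scalp{\delta_x}{(M-e)^{-1}\delta_y}}^\sigma\le C,\qquad 0<\sigma<1,\quad e\in\Real.
\end{equation}
The constants depend only on $\norm\gamma_\infty$ and $\sigma$. By \eqref{wegner}, the spectrum is almost surely simple.

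Let $M^x$ be $M$ with the site $x$ deleted, and let $m_x$ be the off-diagonal part of the $x$-th column. The Schur complement of $M-e$ on $\set x$ is $\omega(x)-v_x(e)$, where
$$v_x(e)=e-M_0(x,x)+\scalp{m_x}{(M^x-e)^{-1}m_x}.$$
Thus $v_x(e)$ does not depend on $\omega(x)$, and it is the value of $\omega(x)$ that makes $e$ an eigenvalue. The eigenvector is then
\begin{equation}\label{psi}
\psi=\delta_x-(M^x-e)^{-1}m_x,\qquad\text{and}\quad v_x'(e)=\norm\psi^2.
\end{equation}
Let $W^x$ count the eigenvalues of $M^x$. Additivity of inertia under Schur complements gives, for $e$ outside the spectrum of $M^x$,
\begin{equation}\label{inertia}
W((-\infty,e])=W^x((-\infty,e])+1\set{\omega(x)\le v_x(e)}.
\end{equation}
Let $\omega^{x,e}$ be the potential $\omega$ with $\omega(x)$ replaced by $v_x(e)$.

\begin{lem}\label{palm}
Let $(e_i,\psi_i)$ be the normalized eigenpairs of $M$. For measurable $F\ge0$,
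$$\Exp\sum_i\psi_i(x)^2F(e_i,\omega)=\int\Exp\bigl[\gamma(v_x(e))F(e,\omega^{x,e})\bigr]de.$$
\end{lem}
\begin{proof}
We have $\scalp{\delta_x}{(M-z)^{-1}\delta_x}=(\omega(x)-v_x(z))^{-1}$. So the $e_i$ with $\psi_i(x)\ne0$ are the solutions of $v_x(e)=\omega(x)$, and $\psi_i(x)^2=1/v_x'(e_i)$. The function $v_x$ maps each component of the complement of its poles increasingly onto $\Real$. Substitute $\omega(x)=v_x(e)$ on each component.
\end{proof}

For $y\ne x$ let $M^{xy}$ be $M$ with both sites deleted. The off-diagonal entry of the Schur complement of $M-e$ on $\set{x,y}$ is
\begin{equation}\label{defX}
X_{xy}(e)=M_0(x,y)-\scalp{m_x}{(M^{xy}-e)^{-1}m_y},
\end{equation}
where $m_x,m_y$ are restricted to $\Lambda\setminus\set{x,y}$. It depends on neither $\omega(x)$ nor $\omega(y)$.

Finally, we recall the rank-one rule. If $u\scalp\chi\cdot\chi$ is added to $M$, then the Schur complement of $M-e$ obtained by eliminating a set $D$ of sites changes by
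\begin{equation}\label{rankone}
\frac u{1+ug}\scalp{\widetilde\chi}\cdot\widetilde\chi,
\end{equation}
where $g=\scalp{\chi_D}{(M_{DD}-e)^{-1}\chi_D}$ and $\widetilde\chi=\chi_{D^c}-M_{D^cD}(M_{DD}-e)^{-1}\chi_D$.

\section{Poisson approximation in the hierarchical Anderson model}

\subsection{Definition of the model and the renormalization formulas}
Fix an integer $n\ge2$. On $\mathbb X=\set{0,1,\dots}$ let $d(x,y)$ be the least $r\ge0$ with $\lfloor x/n^r\rfloor=\lfloor y/n^r\rfloor$. A closed ball $B(x,r)$ has $n^r$ points and splits into $n$ balls of radius $r-1$. Put $\varphi_B=\abs B^{-1/2}1_B$, and let $E_r$ be the sum of the projections $\scalp{\varphi_B}\cdot\varphi_B$ over all balls of radius $r$. As in \cite{K3}, we take $H_0=\sum_{r\ge1}p_rE_r$, where
$$\sum_{r\ge1}p_r=1,\qquad C_1\rho^{-r}\le p_r\le C_2\rho^{-r},\qquad\rho>1,\quad C_1>0.$$
The spectral dimension is $\sd=2\log n/\log\rho$. The eigenvalues of $H_0$ are $\la_0=0$ and $\la_r=p_1+\dots+p_r$. We put
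$$\beta=\frac2{\sd+2},\qquad\tau_r=(n\rho)^{-r},\qquad\text{so that}\quad\tau_r^\beta=\rho^{-r}=n^r\tau_r.$$
The hopping amplitude between sites at distance $r$ is of order $\tau_r$.

For a ball $B$ of radius $r$ and $u\in\Real$, let $H_{B,u}$ be the restriction of $\sum_{s\le r}p_sE_s+uE_r+V_\omega$ to $l^2(B)$. Its law is invariant under the isometries of $B$, which act transitively. We fix a site $x$ and put
$$B_k=B(x,k),\qquad N=n^k,\qquad H_k^\omega=H_{B_k,0}.$$
By \cite{K3}, the measures $N^{-1}W_k$ converge almost surely in the weak-* topology to a nonrandom probability measure $\mu^{av}$, which has a bounded density. Some estimates will also be needed for $H_{B_k,\al}$ with $0\le\al\le\sum_{s>k}p_s$. We call such $\al$ \emph{admissible}.

Fix a real energy $e$ and put $g_B=\scalp{\varphi_B}{(H_{B,0}-e)^{-1}\varphi_B}$ and $Y_B=1/g_B$. Then $Y_{\set y}=\omega(y)-e$. If $B$ has radius $r$ and splits into $B^1,\dots,B^n$, then
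\begin{equation}\label{rg}
g_B=T_{p_r}(g_{B^1},\dots,g_{B^n}).
\end{equation}
Let $S_s$ be the sum of $g_B$ over the $n-1$ balls of radius $s-1$ in $B_s\setminus B_{s-1}$. Let $g_s^j$ be the analogue of $g_{B_s}$ with the sites of $B_j$ deleted, that is,
$$g^j_j=0,\qquad1/g^j_s=p_s+n/(g^j_{s-1}+S_s).$$
We write $\tg_s=g^0_s$. All these quantities are fixed rational functions of finitely many variables $\omega(y)-e$. Hence their laws are continuous in $e$ in total variation.

By \eqref{rankone}, eliminating $B_s\setminus B_{s-1}$ from $H_{B_s,u_s}-e$ leaves $H_{B_{s-1},u_{s-1}}-e$, where
\begin{equation}\label{selfenergy}
u_{s-1}=\frac{q_s}{1+q_sS_s},\qquad q_s=\frac{p_s+u_s}n.
\end{equation}
Start this recursion from $u_r=u$. Then the function $v_x$ of the matrix $H_{B_r,u}$ is $v_r(e,u)=e-u_0$, and
\begin{equation}\label{equiv}
\omega(x)=v_r(e,u)\iff Y_{B_r}(e)=-u.
\end{equation}
We have $u_{r-1}/(1+u_{r-1}g^j_{r-1})=q_r/(1+q_r(g^j_{r-1}+S_r))$. Induction on $r$ therefore gives the following identity between rational functions of $u$ and the $S_s$:
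\begin{equation}\label{mobius}
u_j(u)-u_j(0)=\frac u{1+ug^j_r}\,n^{j-r}\prod_{s=j+1}^r(1-p_sg^j_s)^2.
\end{equation}
In particular,
\begin{equation}\label{defa}
-\partial_uv_r(e,u)=n^{-r}a_r(u)^2,\qquad a_r(u)=\frac{\prod_{s=1}^r\abs{1-p_s\tg_s}}{\abs{1+u\tg_r}}.
\end{equation}

When we work with $H_{B_k,\al}$, the symbol $u_s=u_s(e)$ refers to \eqref{selfenergy} started from $u_k=\al$, and $v(e)=v_k(e,\al)$. Then $u_s(e)$ depends only on the potential outside $B_s$, and $v(e)=v_s(e,u_s(e))$. Unless stated otherwise, $\al=0$. We also define the numbers $\al_k=\al$ and $\al_{s-1}=(p_s+\al_s)/n$. Each $\al_s$ is admissible for $B_s$, and $\al_s\asymp\rho^{-s}$ for $s<k$.

\subsection{Density of states}
\begin{thm}\label{dos}
The function $e\mapsto\mu^{av}((-\infty,e])$ has a derivative $\eta(e)$ at every $e\in\Real$. The set $U=\set{e:\eta(e)>0}$ is open and $\eta$ is continuous on $U$. If $\gamma>0$ almost everywhere on $(a,b)$, then $U$ contains $(\la_r+a,\la_r+b)$ for every $r\ge0$.
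\end{thm}
\noindent\textit{Remarks on Theorem \ref{dos}:} By Fatou's theorem, the Poisson integral of $\mu^{av}$ has nontangential limit $\pi\eta(e)$ at every $e$. So the regularity condition of \cite{K3} always holds. If $\gamma$ is positive almost everywhere on its support $[a,b]$, then by the description of the spectrum in \cite{K2}, $U$ contains the whole spectrum except possibly the band edges.

\medskip
The lemmas leading to Theorem \ref{dos} will also be used in the next subsection.

\begin{lem}\label{uac}
Given $\eps>0$ and a compact set of energies, there is $\delta>0$ such that $\Prob\set{v_r(e,u)\in D}\le\eps$ for all these energies, all $r\ge2$, $u\in\Real$ and all Borel sets $D$ with $\Leb(D)\le\delta$. This remains true if each $\omega(y)$ has its own density, within $\delta$ of $\gamma$ in $L^1$.
\end{lem}
\begin{proof}
Condition on $u_2$. By \eqref{selfenergy}, $1/u_1=1/q_2+S_2$ and $1/u_0=1/q_1+S_1$. For small $\kappa$, the event $\abs{q_1}<\kappa$ confines $S_2$ to an interval of length $O(\kappa)$. The densities of $S_2$ form a compact subset of $L^1$, so this event has uniformly small probability. On its complement, $1/q_1$ lies in a compact set. The conditional densities of $e-(1/q_1+S_1)^{-1}$ then lie in a compact subset of $L^1$, so they are uniformly integrable. The bound is uniform in $u_2$, and changing the densities on $B_2$ changes probabilities by at most $n^2\delta$.
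\end{proof}

For $r\ge2$ put
$$\Psi_r(e,u)=\Exp\gamma(v_r(e,u)),\qquad\eta_r(e)=\Psi_r(e,0).$$
By Lemma \ref{palm} and symmetry, $n^r\Psi_r(\cdot,u)$ is the density of the expected eigenvalue counting measure of $H_{B_r,u}$. Also,
\begin{equation}\label{condexp}
\Exp\bigl[\gamma(v(e))\,\big|\,\omega(y),\,y\notin B_r\bigr]=\Psi_r(e,u_r(e)).
\end{equation}
Lemma \ref{uac} and Lusin's theorem show that $\gamma(v_r(e,u))$ is continuous in probability as a function of $(e,u)$. Hence $\Psi_r$ is continuous, and the set
$$U_0=\bigcup_{r\ge2}\set{e:\eta_r(e)>0}$$
is open. We will see that $U_0=U$.

From now on $K$ is a compact interval in $U_0$, and energies lie in $K$ unless stated otherwise. Constants $c,C>0$ may depend on the model, on $K$ and on exponents such as $\delta$ and $\sigma$. They never depend on radii, on energies or on the admissible number $\al$. We write $\nu_r$ for any quantity that is $O(\rho^{-Ar})$ for every $A$, with the same uniformity.

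\begin{lem}\label{minorant}
For all large $r$ there is $\kappa_r>0$ such that the law of $g_{B_r}(e)$ is at least $\kappa_r\,\cC(i)$ for every $e\in K$.
\end{lem}
\begin{proof}
By \eqref{equiv} and \eqref{defa}, $Y_{B_r}(e)$ has the density
\begin{equation}\label{densY}
y\mapsto n^{-r}\Exp\bigl[\gamma(v_r(e,-y))\,a_r(-y)^2\bigr].
\end{equation}
By Fatou's lemma this is lower semicontinuous in $(e,y)$. If $\eta_r(e_0)>0$, it is positive at $(e_0,0)$. So for some $\kappa>0$ and all $e$ near $e_0$, the density of $g_{B_r}$ is at least $\kappa/t^2$ for $\abs t\ge1/\kappa$. The sum of $n\ge2$ independent copies then has density at least $c/(1+t^2)$ on all of $\Real$. Such a lower bound survives, with another constant, under real M\"obius maps and independent sums. By \eqref{rg} it holds at all radii greater than $r$. Now cover $K$ by finitely many such neighborhoods.
\end{proof}

Fix a radius $r_0\ge2$ from which Lemma \ref{minorant} applies, and fix $e\in K$. After enlarging the probability space, we attach to the balls $B$ of radius $r_0$ independent variables $\zeta_B$ as follows. With probability $\kappa_{r_0}$ we have $\zeta_B=i$, and then $g_B$ has conditional law $\cC(i)$. Otherwise $\zeta_B=g_B$. For larger balls we define $\zeta_B$ by the recursion \eqref{rg}. Conditionally on all the $\zeta$'s, the variables $g_B$ of disjoint balls of radius at least $r_0$ are independent, with laws $\cC(\zeta_B)$.

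A hat on a quantity will mean that it is computed from the $\zeta_B$ instead of the $g_B$. Thus, for $s\ge r_0$, the conditional law of $u_s$ is $\cC(\widehat u_s)$, and $\im\widehat u_s\le0$. We also define $\widetilde\zeta_r$ like $\zeta_{B_r}$, but with $\zeta_{B_{r_0}}$ replaced by the real number $\tg_{r_0}$. It is the conditional Cauchy parameter of $\tg_r$. A ball of radius $r$ is called \emph{$\delta$-regular} if $[\zeta_B]\le\rho^{\delta r}$.

\begin{lem}\label{regular}
For every $\delta>0$, we have $[\zeta_{B_r}],[\widetilde\zeta_r]\le\rho^{\delta r}$ with probability $1-\nu_r$.
\end{lem}
\begin{proof}
If $B$ contains a ball with $\zeta=i$, then $\im\zeta_B>0$. The law of $\zeta_B$ is continuous in $e$ in total variation. So there are $r_1$ and $L_0$ such that $\Prob\set{[\zeta_B]>L_0}\le1/(2n^4)$ for balls of radius $r_1$ and all $e\in K$.

Put $L_{j+1}=Cp_{r_1+2j+1}^{-2}L_j$, with $C$ from Lemma \ref{cure}. Let $\pi_j$ be the probability that $[\zeta_B]>L_j$ for a ball of radius $r_1+2j$. Lemma \ref{cure} gives $\pi_{j+1}\le n^4\pi_j^2$. Hence $\pi_j\le2^{-2^j}$, while $L_j\le\rho^{C(1+j^2)}$. The same lemma gives $\Prob\{[\widetilde\zeta_{r_1+2j}]>L_j\}\le n^2\pi_{j-1}$.

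For large $r$ take $j=\lfloor r^{1/3}\rfloor$. With probability $1-\nu_r$, all the parameters at radius $r_1+2j$ inside $B_r$ satisfy $[\zeta]\le L_j$. Since $\prod_s(1+p_s)^2<9$, \eqref{convex} then gives $[\zeta_{B_r}],[\widetilde\zeta_r]\le9L_j\le\rho^{\delta r}$.
\end{proof}

It follows that if $Z$ is one of $g_{B_r}$, $Y_{B_r}$, $\tg_r$, $1/\tg_r$, then for every $\delta>0$
\begin{equation}\label{dens}
\Prob\set{Z\in D}\le\rho^{\delta r}\int_D\frac{dt}{1+t^2}+\nu_r.
\end{equation}
Next, let $\delta\le1/4$, let $r$ be large, and suppose that all balls entering $S_{r+1},\dots,S_k$ are $\delta$-regular. By Lemma \ref{regular} this has probability $1-\nu_r$. As long as $\abs{\widehat u_s-\al_s}\le\rho^{-s}$, \eqref{selfenergy} gives
$$\abs{\widehat u_{s-1}-\al_{s-1}}\le n^{-1}\abs{\widehat u_s-\al_s}+C\rho^{-(2-\delta)s}.$$
Downward induction yields
\begin{equation}\label{uhat}
\abs{\widehat u_s-\al_s}\le C\rho^{-(2-\delta)s},\qquad r\le s\le k.
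\end{equation}
By \eqref{cauchytail}, we conclude that for all $r\le k$ and $t>0$,
\begin{equation}\label{utail}
\Prob\set{\abs{u_r-\al_r}>t}\le C\rho^{-(2-\delta)r}/t+\nu_r.
\end{equation}

\begin{prop}\label{memory}
For every $\delta>0$ and all $u\in\Real$,
$$\abs{\Psi_r(e,u)-\eta_r(e)}\le Cn^{-r}\rho^{\delta r}\min(1,\abs u)+\nu_r.$$
\end{prop}
\begin{proof}
We may assume that $r$ is large. Let $j=\lfloor\delta'r\rfloor$ with $\delta'>0$ small, and $L=\rho^{j/4}$. Extend $\Psi_j(e,\cdot)$ harmonically to the lower half-plane. It is bounded by $\norm\gamma_\infty$, and
\begin{equation}\label{harmonic}
\Psi_r(e,u)=\Exp\Psi_j(e,\widehat u_j(u)),
\end{equation}
where the recursion starts from $u_r=u$. With probability $1-\nu_r$, all balls entering $S_{j+1},\dots,S_r$ have $[\zeta_B]\le L$. We work on this event.

Since $L\sum_{s>j}p_s$ is small, we have $\abs{\widehat g^{\,j}_s}\le2L$ for all $s$, and $\im\widehat g^{\,j}_r\ge c/L$. Hence \eqref{mobius} gives
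$$\abs{\widehat u_j(u)-\widehat u_j(0)}\le CL^2n^{j-r}\min(1,\abs u).$$
By \eqref{uhat} with $k=r$, we have $\abs{\widehat u_j(0)}\ge c\rho^{-j}$. So \eqref{selfenergy} gives
\begin{equation}\label{imu}
\abs{\im\widehat u_j(0)}\ge\abs{\widehat u_j(0)}^2\im\widehat S_{j+1}\ge c\rho^{-2j}/L.
\end{equation}
A bounded harmonic function $\Psi$ on a half-plane satisfies $\abs{\Psi(z)-\Psi(z')}\le C\norm\Psi_\infty\abs{z-z'}/\abs{\im z}$. The event therefore contributes at most $CL^3\rho^{2j}n^{j-r}\min(1,\abs u)$ to the difference. Take $\delta'$ small.
\end{proof}

By \eqref{utail}, $\Exp\min(1,u_r^2)\le C\rho^{-(2-\delta)r}$. Proposition \ref{memory} and \eqref{condexp} thus give, for $2\le r\le k$ and every $\delta>0$,
\begin{equation}\label{L2}
\abs{\eta_k(e)-\eta_r(e)}\le\norm{\Psi_r(e,u_r(e))-\eta_r(e)}_{L^2(\Prob)}\le C\tau_r\rho^{\delta r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{dos}]
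Step 1: energies in $U_0$. By \eqref{L2}, $\eta_k$ converges locally uniformly on $U_0$. The limit $\eta$ is a continuous density for $\mu^{av}$ on $U_0$. To see that $\eta(e)>0$, fix $j\ge r_0$ so large that, with probability at least $1/2$, all balls entering $S_s$, $s>j$, are $1/4$-regular. On this event, \eqref{uhat} and \eqref{imu} place $\widehat u_j$ in a compact subset of the open lower half-plane that does not depend on $k>j$. By Lemma \ref{minorant} and \eqref{densY}, $\Psi_j(e,u)>0$ for almost all real $u$, so its harmonic extension is positive. Now \eqref{harmonic} gives $\inf_{k>j}\eta_k(e)>0$.

Step 2: let $e\notin U_0$. We show that the derivative at $e$ is zero. Let $\eps>0$, and take $\delta$ from Lemma \ref{uac}. Let $F$ be the distribution function of $\gamma$. The function $\gamma$ vanishes almost everywhere on the intervals where $F$ is constant, so it is almost everywhere a function of $F$. The image of $\Leb$ under $F$ is locally finite on $(0,1)$. Hence there is $\chi\in C_c^\infty(0,1)$ such that $\phi=\chi\circ F$ satisfies $0\le\phi\le\norm\gamma_\infty$ and $\norm{\phi-\gamma}_1\le\eps\delta$. For small real $h\neq0$, consider the probability densities
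$$\gamma^1=\gamma+h\phi'=(1+h\chi'\circ F)\gamma,\qquad\gamma^2=\gamma(\cdot+h).$$
Both are within $\delta$ of $\gamma$ in $L^1$. Their distribution functions are $F+h\phi$ and $F(\cdot+h)$.

We pass from $\gamma$ to $\gamma^1$, and then from $\gamma^1$ to $\gamma^2$, one site $y\in B_k$ at a time. By \eqref{inertia}, the steps change $\Exp W_k((-\infty,e])$ by
$$h\,\Exp\phi(v_y(e))\qquad\text{and}\qquad h\,\Exp\Bigl(\frac{F(\cdot+h)-F}h-\phi\Bigr)(v_y(e)),$$
respectively, with expectations taken under the intermediate product laws. Since $\eta_k(e)=0$ and $\gamma^1$ is absolutely continuous with respect to $\gamma$, we have $\gamma(v_y(e))=0$ almost surely in the first stage. There we may replace $\phi$ by $\phi-\gamma$. For small $h$, both integrands are then bounded by $\norm\gamma_\infty$ and have $L^1$ norm at most $2\eps\delta$. So they exceed $2\eps$ in modulus only on a set of measure at most $\delta$. By Lemma \ref{uac}, each step contributes at most $(2+\norm\gamma_\infty)\eps\abs h$.

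Replacing $\gamma$ by $\gamma^2$ amounts to replacing $e$ by $e+h$. Dividing by $N$ and letting $k\to\infty$, we see that the interval between $e$ and $e+h$ has $\mu^{av}$-measure at most $C\eps\abs h$. Thus $\eta(e)=0$, and $U=U_0$.

Step 3: let $\gamma>0$ almost everywhere on $(a,b)$, let $e\in(\la_r+a,\la_r+b)$ and $k\ge r+2$. If $e\notin U$, then $v_y(e)\notin(a,b)$ almost surely, for every $y\in B_k$. By \eqref{inertia}, $W_k((-\infty,e])$ is then almost everywhere constant on $(a,b)^{B_k}$. This is impossible. Indeed, $\la_r$ is an eigenvalue at zero potential, so the count takes different values near the constant potentials slightly below and slightly above $e-\la_r$.
\end{proof}

\subsection{Fine eigenvalue statistics}
We can now state the main result. Recall that $N=\abs{B_k}$ and $\beta=2/(\sd+2)$.

\begin{thm}\label{main}
Let the spectral dimension $\sd$ and the bounded density $\gamma$ be arbitrary, and let $K$ be a compact interval on which $\eta>0$. There are $c,C,\ell_0>0$ such that the following holds for every $k$ and every interval $I\subset K$ whose length $\ell$ satisfies $p_k/N\le\ell\le\ell_0$.
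\begin{enumerate}
\item The count $W_k(I)$ satisfies
\begin{align*}
\dtv\bigl(W_k(I),\Prob_{N\mu^{av}(I)}\bigr)&\le C\min(1,N\ell)\,\ell^\beta,\\
\inf_{\la\ge0}\dtv\bigl(W_k(I),\Prob_\la\bigr)&\ge c\min(1,N\ell)\,\ell^\beta.
\end{align*}
\item The number variance satisfies
$$c\,\ell^\beta\le1-\frac{\Var W_k(I)}{\Exp W_k(I)}\le C\ell^\beta.$$
\item If $I_1,\dots,I_m\subset I$ are disjoint intervals, then
$$\dtv\Bigl(\bigl(W_k(I_i)\bigr)_{i\le m},\ \bigotimes_{i\le m}\Prob_{N\mu^{av}(I_i)}\Bigr)\le CmN\ell^{1+\beta}.$$
\end{enumerate}
\end{thm}

\begin{cor}\label{micro}
If $\eta(e)>0$, then $\xi_k^{\omega,e}$ converges to a Poisson point process with intensity $\eta(e)\Leb$. For disjoint bounded intervals $A_1,\dots,A_m$ of positive length, the total variation distance between $(\xi_k^{\omega,e}(A_i))_{i\le m}$ and the product of the Poisson laws with means $N\mu^{av}(e+A_i/N)$ is of exact order $N^{-2/(\sd+2)}$. No other choice of means gives a smaller order.
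\end{cor}
\begin{proof}
The rate follows from parts (3) and (1). The means converge to $\eta(e)\Leb(A_i)$ by Theorem \ref{dos}. Bounded Borel sets are handled by approximating them with finite unions of intervals and using \eqref{wegner}.
\end{proof}

Part (1) shows that the count is asymptotically Poisson in every shrinking interval of length at least $1/N$, however slowly it shrinks. When $\sd>2$, that is, when $Np_k\to\infty$, this cannot be extended from the count to the whole configuration.

\begin{cor}\label{failure}
Let $\sd>2$, and let $I_k\subset K$ be intervals of length at least $1/(Np_k)$. The total variation distance between the configuration of eigenvalues of $H_k^\omega$ in $I_k$ and the Poisson process on $I_k$ with intensity $N\mu^{av}$ stays bounded away from zero as $k\to\infty$.
\end{cor}
\begin{proof}
The interval $I_k$ contains $\lfloor p_k^{-2}\rfloor$ disjoint cells $J$ of length $p_k/N$. The means $\la_J=\Exp W_k(J)$ are of order $p_k$, and they equal $(1+o(1))N\mu^{av}(J)$. Since $(p_k/N)^\beta\asymp p_k$, part (2) gives $\Exp[W_k(J)(W_k(J)-1)]\le(1-c_1)\la_J^2$ for some $c_1>0$. Select cells so that $\sum\la_J^2/2\to s$, where $0<s\le c_1$ is a small constant. The probability that some selected cell contains two eigenvalues is at most $(1-c_1)s+o(1)$. For the Poisson process it tends to $1-\exp(-s)\ge s-s^2/2$.
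\end{proof}

\noindent\textit{Remarks on Theorem \ref{main}:} Part (1) implies a central limit theorem for $W_k(I_k)$, with mean and variance $N\mu^{av}(I_k)$, whenever $\abs{I_k}\to0$ and $N\abs{I_k}\to\infty$. Part (2) shows that $\sd$ can be read off from the number variance. We do not treat energies where $\eta$ vanishes. Our upper bounds concern counts in finitely many intervals, and we do not determine the longest intervals on which the whole configuration is close to Poisson in total variation.

\medskip
The proof of Theorem \ref{main} rests on four propositions. The function $v$ increases between its poles, so a pole can reverse the order of two of its values. For $e\ne e'$ put
$$D(e,e')=1\set{(v(e')-v(e))(e'-e)\le0}.$$
The first proposition says that such inversions are the main obstruction to Stein's identity. In the setting of part (3), let $W=(W_k(I_i))_{i\le m}$. Let $W^x$ be the corresponding vector when the site $x$ is deleted, and $W^e$ the vector for the potential $\omega^{x,e}$. Let $\one_i$ be the $i$-th unit vector. By \eqref{inertia}, for almost every $e\in I_i$,
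\begin{equation}\label{defect}
\abs{W^e-W^x-\one_i}\le\sum_{e'}D(e,e'),
\end{equation}
where $\abs\cdot$ is the $l^1$ norm and $e'$ runs over the $2m$ endpoints of the intervals. If $m=1$ and $I_1=I$ has endpoints $a,b$, then
\begin{equation}\label{defect1}
W^e=W^x+1-J(e),\qquad J(e)=D(e,a)+D(e,b).
\end{equation}

\begin{prop}\label{sizebias}
There is $\eps>0$ such that, in the setting of part (3), every $f:\Nat^m\to\Comp$ with $\abs{f(j)-f(j')}\le\abs{j-j'}$ satisfies
\begin{multline*}
\Exp[W_if(W)]-\Exp W_i\,\Exp f(W+\one_i)\\
=N\int_{I_i}\Exp\bigl[\gamma(v(e))\bigl(f(W^e)-f(W^x+\one_i)\bigr)\bigr]de+O\bigl(mN\abs{I_i}\ell^{\beta+\eps}\bigr).
\end{multline*}
\end{prop}

The next two propositions apply to $H_{B_k,\al}$ for every admissible $\al$. The first of them is proved in the appendix.

\begin{prop}\label{fm}
For $1-\beta<\sigma<1$ and $y\in B_k\setminus\set x$, we have $\Exp\abs{X_{xy}(e)}^\sigma\le C\tau_{d(x,y)}^\sigma$.
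\end{prop}

\begin{prop}\label{upper}
Let $0<\abs{e-e'}\le1$. Then $\Exp D(e,e')\le C\abs{e-e'}^\beta$. More generally, let $\chi\ge0$ be a function of the potential off $x$, and let $0<\kappa\le1$. Suppose that for each $y\ne x$ we have $\chi\le\chi_y\le1$, where $\chi_y$ is a function of the potential off $\set{x,y}$ with $\Exp\chi_y\le\kappa$. Then
$$\Exp[\chi D(e,e')]\le C\kappa^c\abs{e-e'}^\beta.$$
\end{prop}

\begin{prop}\label{lower}
If $\ell_0$ is small and $p_k/(2N)\le e'-e\le\ell_0$, then
$$\Exp[\gamma(v(e))D(e,e')]\ge c\,(e'-e)^\beta.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $\ell_0$ small forces $k$ to be large. First let $m=1$, $W=W_k(I)$ and $\la=\Exp W$. By \eqref{L2}, $\la\asymp N\ell$, and for small $\delta$
\begin{equation}\label{means}
\abs{\la-N\mu^{av}(I)}\le N\int_I\abs{\eta_k-\eta}\le CN\ell\,\tau_k\rho^{\delta k}\le C\min(1,N\ell)\,\ell^\beta.
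\end{equation}
Put
$$\Gamma=N\int_I\Exp[\gamma(v(e))J(e)]\,de.$$
We apply Proposition \ref{upper} on $I$, and Proposition \ref{lower} for $e$ in the left half of $I$ and $e'=b$. This gives $\Gamma\asymp N\ell^{1+\beta}$. Proposition \ref{sizebias} with $f(j)=j$, together with \eqref{defect1}, gives
$$\la-\Var W=\Gamma\,(1+O(\ell^\eps)).$$
This proves (2). Applying the proposition to the solution of \eqref{stein} with parameter $N\mu^{av}(I)$, and using \eqref{means}, gives the upper bound in (1).

For the lower bound let $f(j)=\exp(it(j-\la))$, where $0<t\le t_0=c_0(1+\la)^{-1/2}$. Its Lipschitz constant is $t$. By \eqref{defect1},
$$\abs{f(W^e)-f(W^x+1)+itJ(e)}\le2tJ(e)\chi,\qquad\chi=\min\bigl(1,t(\abs{W^x-\la}+1)\bigr).$$
Deleting a site changes the count in an interval by at most one. So $\chi\le\chi_y=\min(1,t(\abs{W^{xy}-\la}+2))$, where $W^{xy}$ is the count with $x$ and $y$ deleted. Since $\Var W\le\la$, we have $\Exp\chi_y\le t(\sqrt\la+4)\le5c_0$. Propositions \ref{sizebias} and \ref{upper} now give
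$$\bigl|\Exp[Wf(W)-\la f(W+1)]+it\Gamma\bigr|\le C\bigl((5c_0)^c+\ell^\eps\bigr)t\Gamma.$$
For small $c_0$ and $\ell_0$, Lemma \ref{steinlower} applies. As $t_0^2\Gamma\asymp\min(1,N\ell)\ell^\beta$, part (1) is proved.

For (3), let $Z_i$ be independent Poisson variables with means $N\mu^{av}(I_i)$. Given $A\subset\Nat^m$, put
$$F_i(j_1,\dots,j_i)=\Prob\set{(j_1,\dots,j_i,Z_{i+1},\dots,Z_m)\in A}.$$
Solve \eqref{stein} for $F_i$ in the variable $j_i$, with the other variables fixed. The solution $f$ satisfies $\abs f\le1$, so its Lipschitz constant on $\Nat^m$ is at most $2$. Moreover,
$$\Exp F_i(W)-\Exp F_{i-1}(W)=\Exp\bigl[N\mu^{av}(I_i)f(W+\one_i)-W_if(W)\bigr].$$
By Propositions \ref{sizebias} and \ref{upper}, \eqref{defect} and \eqref{L2}, this is $O(mN\abs{I_i}\ell^\beta)$. Summing over $i$ proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sizebias}]
By Lemma \ref{palm} and symmetry,
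$$\Exp[W_if(W)]=N\int_{I_i}\Exp[\gamma(v(e))f(W^e)]\,de,\qquad\Exp W_i=N\int_{I_i}\eta_k(e)\,de.$$
Put $\widetilde f=f(\cdot+\one_i)$. It suffices to show that
\begin{equation}\label{goal}
\bigl|\Exp[\gamma(v(e))\widetilde f(W^x)]-\eta_k(e)\Exp\widetilde f(W)\bigr|\le Cm\ell^{\beta+\eps}.
\end{equation}

Step 1. Let $W^{(s)}$ be the vector of counts after all sites of $B_s$ have been deleted. By additivity of inertia, the number of eigenvalues below $e'$ that are lost in the deletion equals the number of eigenvalues of $H_{B_s,u_s(e')}$ below $e'$. The number of eigenvalues of $H_{B_s,u}$ below $e'$ is constant in $u$, except for a unit jump at $u=-Y_{B_s}(e')$. Comparing with $u=\al_s$, we get
\begin{multline*}
|W_l-W_l^{(s)}|\le\#\set{\text{eigenvalues of }H_{B_s,\al_s}\text{ in }I_l}\\
+\sum_{e'\in\partial I_l}1\set{-Y_{B_s}(e')\text{ lies between }\al_s\text{ and }u_s(e')}.
\end{multline*}
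The variables $Y_{B_s}(e')$ and $u_s(e')$ are independent. By \eqref{dens} and \eqref{utail}, each indicator has expectation at most $C\rho^{-(2-\delta)s}$, for any $\delta>0$. The same argument applies to $W^x$, with $1/\tg_s$ in place of $Y_{B_s}$. With \eqref{wegner} we obtain
\begin{align}
\Exp|W-W^{(s)}|+\Exp|W^x-W^{(s)}|&\le Cm\bigl(n^s\ell+\rho^{-(2-\delta)s}\bigr),\label{del1}\\
\bigl\|\,|W-W^{(s)}|\,\bigr\|_{L^2(\Prob)}&\le Cm(1+n^s\ell).\label{del2}
\end{align}

Step 2. Fix $0<\delta<(1-\beta)/4$. Let $r=\lfloor(1-\delta)r_\ell\rfloor$, where the real number $r_\ell$ is defined by $(n\rho)^{-r_\ell}=\ell$. Since $\ell\ge C_1\tau_k$, we have $2\le r<k$ when $\ell_0$ is small. At $s=r$, the right side of \eqref{del1} is $O(m\ell^{\beta+\eps})$ for some $\eps>0$. As $\gamma$ is bounded, we may replace both $W^x$ and $W$ by $W^{(r)}$ in \eqref{goal}. It remains to bound the covariance of $\gamma(v(e))$ and $\widetilde f(W^{(r)})$.

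Put $\Psi^{(s)}=\Psi_s(e,u_s(e))$. By \eqref{condexp}, this is a reverse martingale in $s$, and $\Psi^{(k)}=\eta_k(e)$. Since $W^{(s)}$ depends only on the potential outside $B_s$, the covariance equals
$$\sum_{s=r}^{k-1}\Exp\Bigl[(\Psi^{(s)}-\Psi^{(s+1)})\bigl(\widetilde f(W^{(r)})-\widetilde f(W^{(s+1)})\bigr)\Bigr].$$
By \eqref{L2}, \eqref{del2} and the Cauchy--Schwarz inequality, its modulus is at most
$$Cm\sum_{s\ge r}\tau_s\rho^{\delta s}(1+n^s\ell)\le Cm(\tau_r\rho^{\delta r}+\ell)\le Cm\ell^{1-2\delta}.$$
Since $1-2\delta>\beta$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $e<e'$ and $\ell=e'-e$. Let $(e_j,\psi_j)$ be the normalized eigenpairs of the matrix with $x$ deleted, and put $w_j=\scalp{m_x}{\psi_j}^2$. Then
\begin{equation}\label{quotient}
\frac{v(e')-v(e)}{e'-e}=1+\sum_j\frac{w_j}{(e_j-e)(e_j-e')}.
\end{equation}
Only the $e_j$ in $(e,e')$ give negative terms, so
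$$D(e,e')\le\sum_{e<e_j<e'}\min\Bigl(1,\frac{w_j}{(e_j-e)(e'-e_j)}\Bigr).$$
Insert $1=\sum_y\psi_j(y)^2$, and apply Lemma \ref{palm} at $y$ to the matrix with $x$ deleted. When $\omega(y)$ is the value that produces an eigenvalue $e_j=t$, formulas \eqref{psi} and \eqref{defX} give $w_j=\psi_j(y)^2X_{xy}(t)^2\le X_{xy}(t)^2$. Fix $\sigma\in(1-\beta,1)$ and use $\min(1,z)\le z^{\sigma/2}$. By Proposition \ref{fm},
\begin{align*}
\Exp[\chi D(e,e')]&\le\norm\gamma_\infty\sum_{y\ne x}\int_e^{e'}\Exp\Bigl[\chi_y\min\Bigl(1,\frac{X_{xy}(t)^2}{(t-e)(e'-t)}\Bigr)\Bigr]dt\\
&\le C\ell\sum_{r\ge1}n^r\min\bigl(\kappa,(\tau_r/\ell)^\sigma\bigr).
\end{align*}
Since $n^r=\tau_r^{\beta-1}$, the terms decrease geometrically on both sides of the scale $\tau_r=\ell\kappa^{1/\sigma}$. The result is at most $C\kappa^{1-(1-\beta)/\sigma}\ell^\beta$. The first assertion is the case $\chi=\chi_y=\kappa=1$.
\end{proof}

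For the proof of Proposition \ref{lower} we need to know how $v_r$ typically responds to its two arguments.

\begin{lem}\label{response}
For every $\eps>0$ there is $L\ge1$ with the following property. Let $r$ be large, let $\al$ be admissible for $B_r$, and let $e'-e>0$ be small. Then, with probability at least $1-\eps$:
\begin{enumerate}
\item[(a)] $0<v_r(e',\al)-v_r(e,\al)\le L(e'-e)$;
\item[(b)] on $\abs u\le\rho^{-r/2}$, the functions $v_r(e,\cdot)$ and $v_r(e',\cdot)$ are smooth, with derivatives at most $-n^{-r}/L$.
\end{enumerate}
\end{lem}
\begin{proof}
The first inequality in (a) follows from Proposition \ref{upper} with $k=r$. By \eqref{quotient}, the difference quotient is at most $(v'(e)+v'(e'))/2$. The vector $\psi$ in \eqref{psi} satisfies $\abs{\psi(y)}=\abs{X_{xy}(e)}/\abs{\omega(y)-w}$, where $w$ does not depend on $\omega(y)$. Integrating over $\omega(y)$ and using Proposition \ref{fm}, we get
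$$\Exp v'(e)^{\sigma/2}\le1+\sum_{y\ne x}\Exp\abs{\psi(y)}^\sigma\le1+C\sum_{s\ge1}n^s\tau_s^\sigma\le C.$$
This gives the second inequality in (a).

For (b) we use \eqref{defa}. By \eqref{dens}, $\abs{\tg_r}\le\rho^{r/4}$ with probability tending to one, and then $1+u\tg_r\in[1/2,2]$. Also by \eqref{dens}, if $j$ is large, then $\abs{\tg_s}\le\rho^{s/2}$ for all $s>j$ with probability close to one. So the factors $\abs{1-p_s\tg_s}$ with $s>j$ have product at least $1/2$. The product of the first $j$ factors is almost surely positive, and its law is continuous in the energy. It is therefore bounded below with probability close to one, uniformly on $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Put $\ell=e'-e$, $\eta_*=\min_K\eta$ and $\eps=\eta_*/(8\norm\gamma_\infty)$, and take $L$ from Lemma \ref{response}. Let $r$ be the largest integer with $\tau_r\ge M\ell$, where $M$ is a large constant. Put $\al=\al_r$ and $h=2L^2n^r\ell$. Since $\ell\ge C_1\tau_k/2$, we can fix $M$ so that $r<k$ and $h\le\al/2$. Then
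$$\al\asymp\rho^{-r}\asymp n^r\ell\asymp\ell^\beta.$$
If $\ell_0$ is small, then $r$ is large, and $\Psi_r\ge\eta_*/2$ on $K\times\Real$ by Proposition \ref{memory} and \eqref{L2}. We will show that a resonance in a ball next to $B_r$ produces an inversion.

Step 1. For a ball $B$ of radius $r$, let $\cG_B$ be the event
$$0<Y_B(e)+\al<h,\qquad-h<Y_B(e')+\al<0.$$
We claim that $\Prob(\cG_B)\ge c\rho^{-r}$. We may take $B=B_r$. For $t\in(e,e')$, apply Lemma \ref{response} to the pairs $(e,t)$ and $(t,e')$. Since $hn^{-r}/L=2L\ell$, we have, with probability at least $1-2\eps$,
$$v_r(e,\al)<v_r(t,\al)<v_r(e,\al-h),\qquad v_r(e',\al+h)<v_r(t,\al)<v_r(e',\al).$$
By the intermediate value theorem and \eqref{equiv}, the choice $\omega(x)=v_r(t,\al)$ then gives a potential in $\cG_B$. Let $Z$ be the number of eigenvalues of $H_{B,\al}$ in $(e,e')$. The event $\cG_B$ is invariant under the isometries of $B$, so Lemma \ref{palm} gives
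$$\Exp[Z1_{\cG_B}]\ge n^r\ell\,(\eta_*/2-2\eps\norm\gamma_\infty)=n^r\ell\,\eta_*/4.$$
Since $Z1_{\cG_B}\le1_{\cG_B}+Z(Z-1)$, the claim follows from \eqref{wegner}. By \eqref{dens}, the claim remains true if we add to $\cG_B$ the requirement that $\abs{Y_B+\al}\ge\rho^{-4r/3}$ at both energies. We do so.

Step 2. Let $B$ be a ball of radius $r$ in $B_{r+1}\setminus B_r$. By \eqref{selfenergy},
$$\frac1{u_r}=\Bigl(g_B+\frac1\al\Bigr)+R,\qquad R=\frac n{p_{r+1}+u_{r+1}}-\frac n{p_{r+1}+\al_{r+1}}+(S_{r+1}-g_B).$$
The term $R$ does not depend on the potential in $B\cup B_r$. By \eqref{dens} and \eqref{utail}, with probability tending to one we have $\abs R\le\rho^{r/2}$ at both energies. On $\cG_B$, the number $g_B+1/\al=(Y_B+\al)/(\al Y_B)$ has modulus at least $c\rho^{2r/3}$. It is negative at $e$. At $e'$ it is positive and at most $h/\al^2\le1/(2\al)$. Hence, with probability at least $c\rho^{-r}$,
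\begin{equation}\label{outside}
-\rho^{-r/2}\le u_r(e)<0,\qquad\al\le u_r(e')\le\rho^{-r/2}.
\end{equation}

Step 3. Condition on a potential outside $B_r$ for which \eqref{outside} holds. By Lemma \ref{response}, with conditional probability at least $1-\eps$,
\begin{align*}
v(e')=v_r(e',u_r(e'))&\le v_r(e',\al)\le v_r(e,\al)+L\ell\\
&<v_r(e,\al-h)\le v_r(e,u_r(e))=v(e),
\end{align*}
so that $D(e,e')=1$. By \eqref{condexp}, the conditional expectation of $\gamma(v(e))D(e,e')$ is at least $\eta_*/2-\eps\norm\gamma_\infty\ge\eta_*/4$. Multiplying by the probability of \eqref{outside} completes the proof.
\end{proof}

\appendix
\section{Fractional moments of the effective hopping}

Here we prove Proposition \ref{fm}. For every exponent $\sigma\in(1-\beta,1)$ we have the crude bounds
\begin{equation}\label{crude}
\Exp\abs{X_{xy}(e)}^\sigma\le C,\qquad\Exp a_r(u)^\sigma\le Cn^{2r}\quad\text{for }\abs u\le1.
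\end{equation}
The first follows from \eqref{defX}, \eqref{apriori} and $\sum_sn^s\tau_s^\sigma<\infty$. For the second, \eqref{rankone} and \eqref{defa} show that $a_r(u)=|\sum_y\psi(y)|$, where $\psi$ is the vector \eqref{psi} for $H_{B_r,u}$. Then \eqref{apriori} applies again. We use \eqref{crude} with a larger exponent, together with H\"older's inequality, to discard events of probability $\nu_r$. In particular, we only need to consider large $r$.

Fix $\sigma<\sigma'<1$. Choose $\delta_1\in(0,1/4)$ with $16\delta_1\le1-\sigma/\sigma'$, and then $\delta=(1-\sigma')\delta_1/4$. Put $\eps_r=\rho^{-\delta_1r}$ and $\Lambda_r=n\rho^{\delta r}$. Let $G_r$ be the event that the balls entering $S_r$ are $\delta$-regular. Then $\Prob(G_r)=1-\nu_r$, and
\begin{equation}\label{Sdens}
\Prob(\set{S_r\in dt}\cap G_r)\le\Lambda_r(1+t^2)^{-1}dt.
\end{equation}

\begin{lem}\label{spine}
For $\theta\in\set{\sigma,\sigma'}$ and large $r$,
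$$\Phi_r:=\sup_{\abs u\le\eps_r}\Exp a_r(u)^\theta\le C,\qquad\sup_{u\in\Real}\Exp[a_r(u)^\theta1_{G_r}]\le C\rho^{2\delta_1r}.$$
\end{lem}
\begin{proof}
Put $q=(p_r+u)/n$ and $u'=q/(1+qS_r)$. By \eqref{selfenergy} and \eqref{defa},
\begin{equation}\label{arec}
a_r(u)=\frac{a_{r-1}(u')}{\abs{1+qS_r}}=\frac{a_{r-1}(0)}{\abs{1+q(S_r+\tg_{r-1})}}.
\end{equation}
If $\abs u>\eps_r$, then $\abs q\ge\abs u/(2n)$. Integrating the last expression over $S_r$ and using \eqref{Sdens}, we get
\begin{equation}\label{largeu}
\Exp[a_r(u)^\theta1_{G_r}]\le C\Lambda_r\abs u^{-\theta}\Phi_{r-1}.
\end{equation}

Now let $\abs u\le\eps_r$, so that $\abs q\le\frac34\eps_r$. The complement of $G_r\cap G_{r-1}$ contributes $\nu_r$ to $\Exp a_r(u)^\theta$. On $G_r\cap G_{r-1}$ we condition on $S_r$ and use the middle expression in \eqref{arec}. Splitting at $\abs{S_r}=\abs q^{-1/2}$, we see from \eqref{Sdens} that
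$$\Exp[\abs{1+qS_r}^{-\theta}1_{G_r}]\le1+C\Lambda_r\abs q^{1/2}.$$
So the region $\abs{u'}\le\eps_{r-1}$ contributes at most $(1+C\Lambda_r\eps_r^{1/2})\Phi_{r-1}$.

In the region $\abs{u'}>\eps_{r-1}$ we have $\abs{1+qS_r}<\abs q/\eps_{r-1}\le3/4$. This confines $S_r$ to an interval of length $2/\eps_{r-1}$ on which $\abs{S_r}\ge1/(4\abs q)$. On $G_r$, this has probability at most $C\Lambda_rq^2/\eps_r$. Since $\abs{1+qS_r}\abs{u'}=\abs q$, \eqref{largeu} at radius $r-1$ bounds the contribution of this region by $C\Lambda_r^2\abs q^{2-\theta}\eps_r^{-1}\Phi_{r-2}$. Altogether,
$$\Phi_r\le(1+C\Lambda_r\eps_r^{1/2})\Phi_{r-1}+C\Lambda_r^2\eps_r^{1-\theta}\Phi_{r-2}+\nu_r.$$
The three error coefficients are summable in $r$, and each $\Phi_r$ is finite by \eqref{crude}. Hence $\Phi_r$ is bounded. The second assertion then follows from \eqref{largeu}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fm}]
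Let $r=d(x,y)$ and $B'=B(y,r-1)$. Let $a'_{r-1}$, $\tg{}'_{r-1}$ and $G'_{r-1}$ be defined with $y$ in place of $x$. Eliminating all sites outside $B_{r-1}\cup B'$ leaves
$$(H_{B_{r-1},0}\oplus H_{B',0})-e+q\scalp\chi\cdot\chi,\qquad\chi=\varphi_{B_{r-1}}+\varphi_{B'},$$
where $1/q=n/(p_r+u_r)+(S_r-g_{B'})$. The variable $q$ depends only on the potential outside $B_{r-1}\cup B'$. Eliminating the remaining sites other than $x$ and $y$ by \eqref{rankone} gives
\begin{equation}\label{Xformula}
\abs{X_{xy}}=n^{1-r}\frac{\abs q\,a_{r-1}(0)\,a'_{r-1}(0)}{|1+q(\tg_{r-1}+\tg{}'_{r-1})|}=n^{1-r}\abs q\,a'_{r-1}(q)\,a_{r-1}(q'),
\end{equation}
where $q'=q/(1+q\tg{}'_{r-1})$.

Let $G''$ be the event that all balls entering $q$ are $\delta$-regular. On $G''$, \eqref{uhat} shows that $q$ is conditionally Cauchy with a parameter of modulus at most $C\rho^{-r}$. By \eqref{cauchytail}, $\Exp[\abs q^\theta1_{G''}]\le C\rho^{-\theta r}$ for $\theta\in\set{\sigma,\sigma'}$. Put
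$$G=G_{r-1}\cap G'_{r-1}\cap G'',\qquad F=\set{\abs q\le\rho^{-r/2},\ |\tg{}'_{r-1}|\le\rho^{r/2}/2}.$$
Then $\Prob(G)=1-\nu_r$, and $\Prob(G\setminus F)\le C\rho^{-r/4}$ by \eqref{cauchytail} and \eqref{dens}. On $F$ we have $\abs q,\abs{q'}\le\eps_{r-1}$.

We integrate \eqref{Xformula} first over $B_{r-1}$, then over $B'$, and finally over $q$. The two bounds of Lemma \ref{spine} give
$$\Exp[\abs{X_{xy}}^\sigma1_{G\cap F}]\le C\tau_r^\sigma,\qquad\Exp[\abs{X_{xy}}^{\sigma'}1_G]\le C\rho^{4\delta_1r}\tau_r^{\sigma'}.$$
By H\"older's inequality and the choice of $\delta_1$,
$$\Exp[\abs{X_{xy}}^\sigma1_{G\setminus F}]\le C\rho^{4\delta_1r}\tau_r^\sigma\rho^{-(1-\sigma/\sigma')r/4}\le C\tau_r^\sigma.$$
By \eqref{crude}, the complement of $G$ contributes $\nu_r\le C\tau_r^\sigma$. Adding the three contributions completes the proof.
\end{proof}

\end{document}
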